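# A short proof of the existence of modulated fronts in the nonlocal Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faye and Holzer proved that, near a Turing bifurcation, the nonlocal Fisher–KPP equation with a particular exponential kernel has modulated fronts along which a periodic pattern invades the state $u=1$. Their proof uses an infinite-dimensional center manifold theorem with a vanishing spectral gap. We give a short, self-contained proof by contraction. It rests on one inequality for a scalar Fourier symbol and on the Leibniz rule for translation by half a period. The same proof covers every exponentially localized even kernel with a supercritical Turing bifurcation, every positive rescaled speed, and the whole band of unstable wavenumbers.

## 1. Introduction

Consider
$$u_t=u_{xx}+\mu u(1-\phi*u),\qquad x\in\mathbb R. \tag{1}$$
Let $\hat\phi(\ell)=\int\phi(x)e^{-i\ell x}dx$. A perturbation $e^{i\ell x}$ of $u=1$ grows at the rate
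$$\lambda_\mu(\ell)=-\ell^2-\mu\hat\phi(\ell).$$

**Hypothesis (K).** The kernel $\phi$ is real and even, $\int\phi=1$, and $\int e^{\kappa|x|}|\phi|<\infty$ for some $\kappa>0$. There are $\mu_c,k_c>0$ such that $d:=\lambda_{\mu_c}$ vanishes at $\pm k_c$ and is negative elsewhere on $\mathbb R$. With $\phi_n:=\hat\phi(nk_c)$,
$$\zeta:=-\tfrac12d''(k_c)>0,\qquad \omega:=\mu_c\phi_1\Big(2(1+\phi_1)-\frac{\mu_c(\phi_1+\phi_2)}{d(2k_c)}\Big)<0 .$$

For $(\mu,k)$ near $(\mu_c,k_c)$, a nonconstant $2\pi/k$-periodic steady state $\mathbf u_{\mu,k}$ close to $1$ exists exactly when $\lambda_\mu(k)>0$. It is unique up to translation (Lemma 2).

### Previous results

Modulated fronts were first constructed for the cubic Swift–Hohenberg equation, by Collet and Eckmann [2] and by Eckmann and Wayne [3]. Haragus and Schneider [6] extended the center manifold method of [3] to quadratic nonlinearities.

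For (1), the known result is the main theorem of Faye and Holzer [4, Theorem 1.3]. They take
$$\phi(x)=\tfrac{3a}{2}e^{-a|x|}-e^{-|x|},\qquad \tfrac23<a<1, \tag{2}$$
and assume $d(k_c)=d'(k_c)=0>d''(k_c)$. Their theorem gives a front of speed $\epsilon s$ from $\mathbf u_{\mu,k}$ to $1$, for $s>2\sqrt{|\phi_1|\zeta}$, small $\epsilon$, $\mu=\mu_c+\epsilon^2$, and $k=k_c+\delta$ with
$$\zeta\delta^2<|\phi_1|\epsilon^2. \tag{3}$$

Their proof has five stages:

1. Use the special form of (2) to rewrite (1) as infinitely many coupled six-dimensional ODEs.
2. Separate the eigenvalues with real part of order $\epsilon$ from infinitely many with real part of order $\sqrt\epsilon$.
3. Invoke the normal form and center manifold theorem of [6].
4. Compute the reduced vector field from the eigenvectors and adjoint eigenvectors of a perturbed Jordan block.
5. Invoke the persistence lemma of [3].

I know of no other proof of this theorem. The same scheme is used in recent work on related local equations, such as that of Hilder and Jansen [7], who allow all positive rescaled speeds. General kernels are posed as an open problem in [4, §5]. The nonlocal center manifold theorem of Faye and Scheel [5] concerns finitely many neutral modes, so it does not apply directly.

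### The result

**Theorem 1.** *Assume (K) and fix $s>0$. There is $\epsilon_0>0$ with the following property. Whenever*
$$0<\epsilon<\epsilon_0,\qquad \mu=\mu_c+\epsilon^2,\qquad k>0,\qquad \lambda_\mu(k)>0,\qquad c\ge s\epsilon,$$
*equation (1) has a smooth positive solution*
$$u(t,x)=U(x-ct,x)=\sum_{n\in\mathbb Z}U_n(x-ct)\,e^{-inkx}$$
*with*
$$\lim_{\xi\to-\infty}U(\xi,x)=\mathbf u_{\mu,k}(x),\qquad \lim_{\xi\to+\infty}U(\xi,x)=1 .$$
*Both limits are attained exponentially fast and uniformly in $x$.*

Section 8 verifies (K) for the kernel (2). Taking $c=s\epsilon$ therefore gives the theorem of Faye and Holzer, with one $\epsilon_0$ for all wavenumbers and without their lower bound on $s$.

One point in their statement needs correcting. Condition (3) is the leading-order form of the exact condition $\lambda_\mu(k)>0$. For the kernel (2), the exact condition holds throughout (3), except on an interval of negative $\delta$ of length $O(\epsilon^2)$ at the lower end. On that interval the pattern itself does not exist (Section 8). Theorem 1 thus covers every parameter value at which the pattern named in their theorem exists.

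### What is new

None of the five stages is needed. We invert the whole linear part of (1) as a scalar Fourier multiplier, on an algebra of functions that already contains fronts. A half-period translation disposes of the quadratic term. What remains is a small perturbation, in norm, of the Ginzburg–Landau front equation.

The outside tools are textbook results: the Paley–Wiener theorem, the contraction principle and implicit function theorem, regularity for the heat equation, and the unstable manifold theorem and LaSalle's principle for ODEs in $\mathbb R^2$ or $\mathbb R^4$ (see [11]).

Three ideas are borrowed. Rescaling and preconditioning by a Fourier multiplier replace center manifolds in, for example, Scheel and Tao [9] and Avery [1]. The fact that products of two critical modes are noncritical underlies Schneider's mode filters [10] and the normal form in [6]; the half-period translation is our substitute for those filters. As in [3], the limiting front persists because it ends in a sink.

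## 2. The periodic pattern

This section is a standard Lyapunov–Schmidt argument. It identifies the state behind the front.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let a subscript $n$ on a function of $\theta\in\mathbb T$ denote the coefficient of $e^{in\theta}$. Let $J$ multiply the $n$th coefficient by $\hat\phi(nk)$, and put
$$N(V,W)=\tfrac\mu2\,(V\,JW+W\,JV). \tag{4}$$
Then $1+P(kx)$ is a steady state of (1) if and only if $\lambda_\mu(nk)P_n=N(P,P)_n$ for all $n$.

Let $G$ multiply the $n$th coefficient by $1/\lambda_\mu(nk)$ if $n\ne\pm1$, and by $0$ if $n=\pm1$. Write $J_*,N_*,G_*$ for these operators at $(\mu_c,k_c)$, and set
$$\Gamma(A)=2N_*\big(A,G_*N_*(A,A)\big).$$
If $A=be^{i\theta}+\bar be^{-i\theta}$, then $Z=G_*N_*(A,A)$ has only the modes $0,\pm2$, with $Z_0=-2\phi_1|b|^2$ and $Z_2=\mu_c\phi_1b^2/d(2k_c)$. Hence
$$\Gamma(A)_1=\mu_c\big[(1+\phi_1)\,bZ_0+(\phi_1+\phi_2)\,\bar bZ_2\big]=|\omega|\,|b|^2b. \tag{5}$$

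**Lemma 2.** *There is a neighborhood of $0$ in $H^1(\mathbb T)$ such that the following holds for $(\mu,k)$ near $(\mu_c,k_c)$. If $\lambda_\mu(k)\le0$, no $P\neq0$ in the neighborhood gives a steady state $1+P(kx)$. If $\lambda_\mu(k)>0$, exactly one does up to translation. Normalized by $P_1>0$, this steady state is*
$$\mathbf u_{\mu,k}(x)=1+2\sqrt{\lambda_\mu(k)/|\omega|}\,\big(\cos kx+o(1)\big).$$

*Proof.* After a translation, $P=2r\cos\theta+w$ with $r\ge0$ and $w_{\pm1}=0$. The equations are
$$w=GN(P,P),\qquad \lambda_\mu(k)\,r=N(P,P)_1 .$$
The space $H^1(\mathbb T)$ is an algebra. The operators $J$ and $G$ are norm-continuous in $(\mu,k)$, because their multipliers tend to $0$ uniformly as $|n|\to\infty$. The first equation is polynomial in $(w,r,G,N)$. By the implicit function theorem it has a unique small solution $w$, which is a smooth function of $(r,G,N)$ for $r$ near $0$, and
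$$w=r^2GN(2\cos\theta,2\cos\theta)+O(r^3).$$

By uniqueness, $w$ is even in $\theta$, and replacing $r$ by $-r$ translates $P$ by $\pi$. So $N(P,P)_1=r\,g(r)$ with $g$ real and even, and $g(0)=0$. By (5), $g''(0)=2|\omega|$ at $(\mu_c,k_c)$. Thus $g''>0$ on a fixed interval $[0,r_0]$ for all nearby parameters, and $g$ is strictly increasing there.

The case $r=0$ gives $P=0$. For $r>0$ the second equation reads $g(r)=\lambda_\mu(k)$, and the lemma follows. ∎

By uniqueness this is the pattern called $\mathbf u_{\epsilon,\delta}$ in [4]. The expansion printed there omits the factor $2$ in $e^{i\theta}+e^{-i\theta}=2\cos\theta$.

## 3. Scaling and an algebra of fronts

Suppose Theorem 1 fails. Then there is a sequence of admissible triples $(\epsilon,k,c)$, with $\epsilon\to0$, for which no such front exists. We will construct fronts along a subsequence.

We suppress the index and discard finitely many terms when needed. Limits and $o(1)$ refer to this sequence, and the constants in $\lesssim$ are uniform along it.

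### Scaling

Put
$$h=\sqrt{\lambda_\mu(k)},\qquad \nu=h^2/c .$$
Since $\lambda_\mu=d-\epsilon^2\hat\phi$, Hypothesis (K) gives a constant $C$ with
$$\lambda_\mu(\ell)\le C\epsilon^2-C^{-1}(|\ell|-k_c)^2\qquad(\ell\in\mathbb R). \tag{6}$$
Take $\ell=k$, and use $d'(k_c)=0$ and $c\ge s\epsilon$. This gives
$$h+|k-k_c|+|\lambda_\mu'(k)|\lesssim\epsilon,\qquad \epsilon\nu\lesssim h^2,\qquad \nu\lesssim h. \tag{7}$$
We may therefore pass to a subsequence along which
$$\zeta\nu^2/h^2\to\eta\in[0,\infty),\qquad -\nu\lambda_\mu'(k)/h^2\to\beta\in\mathbb R. \tag{8}$$

Write $u=1+V(y,\theta)$ with $y=\nu(x-ct)$ and $\theta=kx$. Convolution with $\phi$ becomes
$$JV(y,\theta)=\int\phi(x')\,V(y-\nu x',\theta-kx')\,dx',$$
which extends the operator $J$ of Section 2. With $N$ still given by (4), equation (1) becomes
$$\mathcal LV=N(V,V),\qquad \mathcal L=h^2\partial_y+(\nu\partial_y+k\partial_\theta)^2-\mu J. \tag{9}$$
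The operator $\mathcal L$ multiplies $e^{ipy+in\theta}$ by
$$m(n,p)=ih^2p+\lambda_\mu(\ell),\qquad\text{where from now on }\ \ell=nk+\nu p .$$

### The algebra

Fix $\gamma\in(0,1]$, small enough for Lemmas 3 and 6 below. Let $\mathcal X$ be the real Hilbert space of real functions $W(y,\theta)=-\int_y^\infty W_y(y',\theta)\,dy'$ such that
$$\|W\|^2:=\int_{\mathbb R}\cosh(2\gamma y)\,\|W_y(y,\cdot)\|_{H^1(\mathbb T)}^2\,dy<\infty$$
and $W(-\infty,\cdot)$ is even in $\theta$. Thus $W$ vanishes at $+\infty$, but need not vanish at $-\infty$.

By the Cauchy–Schwarz inequality,
$$\sup_y\|W(y)\|_{H^1}\lesssim\|W\|,\qquad \|W(y)-W(\pm\infty)\|_{H^1}\lesssim e^{-\gamma|y|}\|W\|\quad(\pm y\ge0). \tag{10}$$
The product rule then gives $\|VW\|\lesssim\|V\|\|W\|$.

The Fourier coefficients $W_n$ lie in the scalar algebra
$$X=\{f:\mathbb R\to\mathbb C\ :\ e^{\gamma|y|}f'\in L^2,\ f(+\infty)=0,\ f(-\infty)\in\mathbb R\}.$$
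Conversely, $fe^{i\theta}+\bar fe^{-i\theta}\in\mathcal X$ for every $f\in X$.

### Multipliers

Let $\Sigma=\{p\in\mathbb C:|\operatorname{Im}p|<\gamma\}$. The Paley–Wiener theorem [8, §VI.7] says that $e^{\gamma|y|}f\in L^2$ if and only if $\hat f$ extends holomorphically to $\Sigma$ with uniformly bounded $L^2$ norms on horizontal lines. By Plancherel's theorem, in that case
$$\int\cosh(2\gamma y)|f|^2\,dy=\frac1{4\pi}\sup_{0\le \tau<\gamma}\ \sum_\pm\|\hat f(\cdot\pm i\tau)\|_{L^2}^2 .$$

A *symbol* is a bounded function $\sigma$ on $\mathbb Z\times\Sigma$, holomorphic in $p$, such that $\sigma(-n,-\bar p)=\overline{\sigma(n,p)}$ and $\sigma(n,0)\in\mathbb R$. Define $\sigma W$ by multiplying the Fourier transform of $W_n'$ by $\sigma(n,\cdot)$ and integrating from $+\infty$.

The function $\sigma W$ is real, and its coefficients $(\sigma W)_n(-\infty)=\sigma(n,0)W_n(-\infty)$ are real. Hence $\sigma W\in\mathcal X$, and
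$$\|\sigma W\|\le \sup|\sigma|\;\|W\|. \tag{11}$$

Derivatives, translations and $J$ commute with $\partial_y$ and preserve vanishing at $+\infty$ in the sense of distributions. They therefore act through their usual Fourier multipliers. In particular, $J$ has the symbol $\hat\phi(\ell)$, so $N$ is bounded on $\mathcal X$ uniformly along the sequence. Also $\mathcal L(\sigma W)=(m\sigma)W$ as distributions whenever $\sigma$ and $m\sigma$ are symbols.

## 4. The symbol inequality

Put $\rho=\min(|\ell-k|,|\ell+k|)$.

**Lemma 3.** *If $\gamma$ is small enough, then on $\mathbb Z\times\Sigma$*
$$|m|\gtrsim h^2(1+|p|)+\rho^2. \tag{12}$$

*Proof.* The constants in this proof do not depend on $\gamma\le1$. The function $\lambda_\mu''$ is bounded for $|\operatorname{Im}\ell|\le\kappa/2$. So (7) gives
$$|\lambda_\mu'(\ell)|\lesssim\epsilon+\rho,\qquad |\lambda_\mu(\ell)-h^2|\lesssim\epsilon\rho+\rho^2. \tag{13}$$

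First let $p$ be real. Taking imaginary and real parts gives $|m|\ge h^2|p|$ and $|m|\ge|\lambda_\mu(\ell)|$. It remains to show $h^2+\rho^2\lesssim|m|$. Fix a large constant $C_0$.

If $\rho\ge C_0\epsilon$, then (6) and (7) give $|\lambda_\mu(\ell)|\gtrsim\rho^2\gtrsim h^2$.

If $\rho<C_0\epsilon$, the point of $k\mathbb Z$ nearest to $\ell$ is $k$ or $-k$. Hence $\rho\le|\ell-nk|=\nu|p|$, and by (7)
$$\rho^2\lesssim\epsilon\rho\le\epsilon\nu|p|\lesssim h^2|p|\le|m| .$$
By (13), also $h^2\lesssim|\lambda_\mu(\ell)|+\epsilon\rho\lesssim|m|$. This proves (12) for real $p$.

Now move $p$ vertically by less than $\gamma$. This changes $\rho$ by at most $\nu\lesssim h$, so the right side of (12) changes by a bounded factor. By (7) and (13),
$$|\partial_pm|\lesssim h^2+\nu(\epsilon+\rho)\lesssim h^2+\rho^2 .$$
So $m$ changes by at most a constant times $\gamma(h^2+\rho^2)$, and (12) persists for small $\gamma$. ∎

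In particular $K:=h^2/m$ is a symbol. To describe its limit, let
$$\mathcal D=\eta\partial_y^2+(1+i\beta)\partial_y+1,\qquad Q(p)=1+(i-\beta)p-\eta p^2,$$
so that $\mathcal De^{ipy}=Q(p)e^{ipy}$. Define $K_*(1,p)=1/Q(p)$, $K_*(-1,p)=\overline{K_*(1,-\bar p)}$, and $K_*(n,p)=0$ for $n\neq\pm1$. In other words,
$$K_*F=be^{i\theta}+\bar be^{-i\theta},\qquad b=\mathcal D^{-1}F_1 .$$

**Lemma 4.** *The operators $K_*$ and $\partial_yK_*$ are bounded on $\mathcal X$, and $K\to K_*$ in operator norm.*

*Proof.* By Taylor's formula at $k$ and (8), $m(1,p)/h^2\to Q(p)$ uniformly on bounded subsets of $\Sigma$. So (12) gives $|Q(p)|\gtrsim1+|p|$, which proves the first claim.

For $|p|>R$, both $|K|$ and $|K_*|$ are $\lesssim1/R$. For $|p|\le R$ and $n=\pm1$, the limit just found gives $K\to K_*$ uniformly. For $|p|\le R$ and $n\ne\pm1$, we have $\rho\ge k-\nu R\ge k/2$ eventually, so $|K|\lesssim h^2$. Thus $\sup|K-K_*|\to0$, and (11) applies. ∎

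## 5. The half-period translation

We expect $V$ to have size $h$, while $\mathcal L^{-1}$ has size $h^{-2}$. Cubic terms are therefore harmless, but the quadratic term is too large by a factor $1/h$. Separating the modes $n=\pm1$ from the others does not directly cure this, because $m$ can be small in any mode $n$ where $\ell\approx\pm k$. We separate according to $\ell$ instead.

Let $T$ be translation by $\pi/k$ in the original variable $x$:
$$TW(y,\theta)=W(y+\pi\nu/k,\ \theta+\pi),\qquad E_\pm=\tfrac12(1\pm T).$$
The symbol of $T$ is $e^{i\pi\ell/k}$, which equals $-1$ at $\ell=\pm k$. So the symbols of $E_\pm$ are uniformly bounded, and $|E_+|\lesssim\rho$. Split the identity as
$$1=(E_++E_-)^3=E_+^2(E_++3E_-)+E_-^2(E_-+3E_+), \tag{14}$$
and put $S=E_+^2(E_++3E_-)/m$. By (11) and (12),
$$\|S\|\lesssim1,\qquad \|E_+^jK\|\lesssim h^j\quad(j=0,1,2). \tag{15}$$

Translation invariance gives $TN(V,W)=N(TV,TW)$. Expanding $1=E_++E_-$ and $T=E_+-E_-$ yields the Leibniz rule
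$$E_-N(V,W)=N(E_+V,E_-W)+N(E_-V,E_+W).$$
Applying it twice gives
$$E_-^2N(A,A)=2N(E_+^2A,E_-^2A)+2N(E_+E_-A,E_+E_-A). \tag{16}$$
Each term on the right contains two factors $E_+$. When $A=KF$, each such factor gains a power of $h$ by (15).

For a new unknown $F\in\mathcal X$, set
$$A=KF,\qquad Z=SN(A,A),\qquad V=hA+h^2Z. \tag{17}$$
Then $\mathcal LV=h^3F+h^2E_+^2(E_++3E_-)N(A,A)$. By (14),
$$\mathcal LV-N(V,V)=h^3\big(F-\Phi(F)\big), \tag{18}$$
where
$$\Phi(F)=2N(A,Z)+hN(Z,Z)+h^{-1}(E_-+3E_+)E_-^2N(A,A).$$
So it suffices to find a fixed point of $\Phi$.

**Lemma 5.** *Let $\Phi_*(F)=\Gamma(K_*F)$, with $\Gamma$ acting at each fixed $y$. Then $\Phi\to\Phi_*$ and $D\Phi\to D\Phi_*$ in norm, uniformly on bounded subsets of $\mathcal X$.*

*Proof.* All estimates are uniform for bounded $F$. By (15) and (16), the last two terms of $\Phi(F)$ are $O(h)$.

For the first term we use the following observation. Let $\sigma$ be a uniformly bounded sequence of symbols. Suppose that for finitely many $n$ we have $\sigma(n,p)\to\sigma_*(n)$, uniformly for bounded $p$. Then $(\sigma-\sigma_*)/(2+ip)\to0$ uniformly on $\Sigma$ for these $n$. Hence, if $W$ contains only these modes and $W,W_y\in\mathcal X$, (11) gives
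$$\|(\sigma-\sigma_*)W\|\le o(1)\,\|2W+W_y\|. \tag{19}$$
This applies to $J$, with limit $J_*$, on the modes $|n|\le2$. It also applies to $S$, with limit $G_*$, on the modes $0,\pm2$, because there $E_+\to1$, $E_-\to0$ and $m\to d(nk_c)\neq0$.

Put $\tilde A=K_*F$ and $\tilde Z=G_*N_*(\tilde A,\tilde A)$. The function $\tilde A$ has modes $\pm1$, while $N_*(\tilde A,\tilde A)$ and $\tilde Z$ have modes $0,\pm2$. By Lemma 4 and the product rule, these three functions and their $y$-derivatives are bounded in $\mathcal X$. Lemma 4 also gives $A=\tilde A+o(1)$. Three applications of (19) now give, in turn,
$$N(A,A)=N_*(\tilde A,\tilde A)+o(1),\qquad Z=\tilde Z+o(1),\qquad 2N(A,Z)=\Gamma(\tilde A)+o(1).$$

Finally, $t\mapsto(\Phi-\Phi_*)(F+tW)$ is a polynomial of degree at most four. Its derivative at $0$ is a fixed linear combination of its values at $t=0,\pm1,\pm2$. So the derivatives converge too. ∎

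## 6. The limiting front

**Lemma 6.** *Let $\eta\ge0$ and $\beta\in\mathbb R$. The equation $\mathcal DB=|B|^2B$ has a solution with $B(-\infty)=1$ and $B(+\infty)=0$. For all small $\gamma>0$ we have $B\in X$, and for every $g\in X$ the equation*
$$\mathcal Db-2|B|^2b-B^2\bar b=g \tag{20}$$
*has a solution $b\in X$.*

*Proof.* View the equation for $B$ as a real first-order system: for $(B,B')\in\mathbb R^4$ if $\eta>0$, and for $B\in\mathbb R^2$ if $\eta=0$. Let $M_+$ and $M_-$ be its linearizations at the equilibria $B=0$ and $B=1$, respectively.

*The equilibria.* The eigenvalues of $M_+$ are the roots of $\eta z^2+(1+i\beta)z+1$ and their conjugates. Dividing by $z$ and taking real parts gives $(\eta+|z|^{-2})\operatorname{Re}z=-1$. So $0$ is a sink.

At $B=1$, the eigenvalue problem for the real and imaginary parts is
$$(\eta z^2+z-2)b_1-\beta zb_2=0,\qquad \beta zb_1+(\eta z^2+z)b_2=0 .$$
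Its determinant is
$$z\big[\eta^2z^3+2\eta z^2+(1-2\eta+\beta^2)z-2\big].$$
The bracket is negative at $0$ and positive for large $z$, so it has a root $z_0>0$. If $\eta>0$, its other two roots have negative sum and positive product, hence negative real parts. So the unstable manifold of $B=1$ is a curve. The second equation shows that its tangent vector has $b_1\ne0$. One of its two branches is therefore a solution $B$ that tends exponentially to $1$ as $y\to-\infty$ and has $|B|<1$ near $-\infty$.

*The connection.* Along this solution,
$$H=\eta|B'|^2-\tfrac12(1-|B|^2)^2\qquad\text{satisfies}\qquad H'=-2|B'|^2,\quad H(-\infty)=0 .$$
Thus $H<0$ everywhere. Since $H\ge0$ wherever $|B|=1$, we have $|B|<1$ and $\eta|B'|^2<\frac12$ throughout. The orbit is therefore global and bounded.

By LaSalle's principle, its limit set at $+\infty$ consists of equilibria with $H<0$. The only such equilibrium is $0$. Since $0$ is a sink, the convergence is exponential. Hence $B\in X$ for small $\gamma$.

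*The linear equation.* Take $\gamma<z_0$ so small that the eigenvalues of $M_++\gamma$ still have negative real parts. The matrix $M_--\gamma$ then has no eigenvalue on the imaginary axis.

For $b=B$, the left side of (20) is $-2|B|^2B$, which tends to $-2$ at $-\infty$. Since $g(-\infty)$ is real, we may subtract a real multiple of this function from $g$ and assume $g(-\infty)=0$. Then $e^{\gamma|y|}g\in L^2$. Indeed, on each half-line it is bounded by the convolution of $e^{\gamma|y|}|g'|$ with $e^{-\gamma|y|}$.

Put $Y=e^{\gamma|y|}(b,b')$, or $Y=e^{\gamma|y|}b$ if $\eta=0$. Equation (20) becomes
$$Y'=M(y)Y+f,\qquad f\in L^2,\qquad M(y)\to M_\pm\pm\gamma\quad(y\to\pm\infty).$$
By the Fourier transform, $\partial_y-(M_--\gamma):H^1(\mathbb R)\to L^2(\mathbb R)$ is invertible. For large $R$ it remains invertible if we replace the constant matrix by $M(y)$ on $y<-R$, since this is a small perturbation. This gives a solution $Y\in H^1(-\infty,-R)$.

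Continue $Y$ to all of $\mathbb R$ as a solution of the linear ODE. By Gronwall's inequality, the evolution operator of $M(y)$ decays exponentially on $[0,\infty)$. Variation of constants and Young's inequality then give $Y\in L^2(\mathbb R)$, and the equation gives $Y'\in L^2(\mathbb R)$. Hence $b\in X$. ∎

## 7. Proof of Theorem 1

**A fixed point of the limit map.** Put
$$A_*=|\omega|^{-1/2}\big(Be^{i\theta}+\bar Be^{-i\theta}\big),\qquad F_*=\Gamma(A_*).$$
By (5), $(F_*)_1=|\omega|^{-1/2}|B|^2B=|\omega|^{-1/2}\mathcal DB$. So $K_*F_*=A_*$ and $\Phi_*(F_*)=F_*$.

**The operator $\Lambda=I-D\Phi_*(F_*)$ is onto.** Given $g\in X$, take $b\in X$ solving (20). That equation shows $\mathcal Db\in X$. By (5), the function $F=2\operatorname{Re}(e^{i\theta}\mathcal Db)\in\mathcal X$ satisfies $(\Lambda F)_1=g$. So the first mode of $\Lambda F$ can be prescribed freely.

Moreover, $\Phi_*(F)$ depends only on $F_1$, so $\Lambda$ is the identity on $\{F:F_1=0\}$. Hence $\Lambda$ is onto. Since $\mathcal X$ is a Hilbert space, $\Lambda$ has a bounded right inverse $\mathcal R$.

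**Contraction.** Define
$$\Psi(W)=W-(I-\Phi)(F_*+\mathcal RW).$$
Then
$$D\Psi(W)=\big(D\Phi(F_*+\mathcal RW)-D\Phi_*(F_*)\big)\mathcal R .$$
By Lemma 5, $\Psi(0)\to0$, and eventually $\|D\Psi\|\le\frac12$ on a fixed small closed ball about $0$. So $\Psi$ eventually has a fixed point $W$, with $\|W\|\le2\|\Psi(0)\|\to0$.

Then $F=F_*+\mathcal RW$ satisfies $F=\Phi(F)$. By (17) and (18), we obtain a solution of (9) with
$$V=h\big(A_*+o(1)\big)\quad\text{in }\mathcal X. \tag{21}$$

**The front.** Set $U(\xi,x)=1+V(\nu\xi,kx)$ and $u(t,x)=U(x-ct,x)$. The map $(t,x)\mapsto(y,\theta)$ is an invertible linear map of $\mathbb R^2$, so $u$ solves (1) in distributions. Elements of $\mathcal X$ are bounded and uniformly Hölder continuous. Repeated use of the interior Schauder estimates for the heat equation shows that $u$, and hence $U$, is smooth. In particular the Fourier series of $U$ converges. By (10) and (21), $u$ is positive.

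By (10), $U$ converges exponentially and uniformly to $1$ as $\xi\to+\infty$, and to $1+P(kx)$ as $\xi\to-\infty$, where $P=V(-\infty,\cdot)$. As $\tau\to+\infty$, the solutions $u(t+\tau,x)$ converge boundedly and locally uniformly to $1+P(kx)$. This limit is therefore a steady state. The function $P$ is even, and by (21)
$$P=2h|\omega|^{-1/2}\big(\cos\theta+o(1)\big)\quad\text{in }H^1(\mathbb T).$$
So $P$ is small and $P_1>0$. Lemma 2 gives $1+P(kx)=\mathbf u_{\mu,k}(x)$.

We have constructed the required front for all late terms of a subsequence. This contradicts the choice of the sequence in Section 3 and proves Theorem 1. ∎

## 8. The kernel of Faye and Holzer

**Proposition 7.** *Let $\phi$ be the kernel (2), and let $\mu_c,k_c>0$ satisfy $d(k_c)=d'(k_c)=0$. Then (K) holds.*

*Proof.* The kernel is even, decays exponentially and has integral $1$. In this section put $b=a^2\in(\frac49,1)$, $q=k_c^2$ and $r=1+b+2q$. Since
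$$\hat\phi(\ell)=\frac{b-(2-3b)\ell^2}{(b+\ell^2)(1+\ell^2)},$$
we have
$$-(b+\ell^2)(1+\ell^2)\,d(\ell)=\ell^6+(1+b)\ell^4+\big(b-\mu_c(2-3b)\big)\ell^2+\mu_cb=(\ell^2-q)^2(\ell^2+r). \tag{22}$$
The last equality holds because $q$ is a double root of this cubic in $\ell^2$, and the coefficient of $\ell^4$ determines the third root. So $d<0$ away from $\pm k_c$, and $\zeta>0$.

It remains to prove $\omega<0$. Comparing the other coefficients in (22) and using $r>2q$ gives
$$\mu_cb=q^2r,\qquad \mu_c(2-3b)=b+2qr-q^2>\tfrac32qr=\frac{3\mu_cb}{2q}.$$
Since $b>\frac49$, we have $2-3b<\frac32b$. Hence $q>1$ and $r>3$, so $q/\mu_c=b/(qr)<\frac13$.

Next, $(b+4q)(1+4q)<4q(4q+r)$ because $b<8q^2$. So (22) gives
$$\Delta:=-d(2k_c)=\frac{9q^2(4q+r)}{(b+4q)(1+4q)}>\frac{9q}4 .$$
Finally $\mu_c\phi_1=-q$ and $\mu_c\phi_2=\Delta-4q$. Therefore
$$\omega=-q\Big(3-\frac{2q}{\mu_c}-\frac{5q}\Delta\Big)<-q\Big(3-\frac23-\frac{20}9\Big)=-\frac q9<0 .\qquad ∎$$

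**Comparison with the range (3).** For $k=k_c+\delta$ near $k_c$ we have $\hat\phi(k)<0$, and (22) gives
$$\lambda_\mu(k)=|\hat\phi(k)|\big(\epsilon^2-\delta^2\chi(k)\big),\qquad \chi(k)=\frac{(k+k_c)^2(k^2+r)}{(2-3b)k^2-b}.$$
Here $\chi(k_c)=\zeta/|\phi_1|$, so (3) says $\delta^2\chi(k_c)<\epsilon^2$. Moreover
$$\frac{k_c\chi'(k_c)}{\chi(k_c)}=1+\frac{2q}{q+r}-\frac{2(2-3b)q}{(2-3b)q-b}<1+\frac23-2<0 .$$

For small $\epsilon$, condition (3) therefore implies $\lambda_\mu(k)>0$ for every $\delta\ge0$. For $\delta<0$ it does so outside a nonempty interval of length $O(\epsilon^2)$ at the lower end of the range. On that interval $\lambda_\mu(k)\le0$, and by Lemma 2 there is no small periodic pattern for a front to approach. At all other points of (3), Theorem 1 and Proposition 7 give the conclusion of [4, Theorem 1.3].
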